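# Exact Rates and Optimal Receivers for Training-Based MIMO Systems With Residual Transmit RF Impairments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residual transmit RF impairments (RTRI) distort pilots as well as data. The channel estimation error is then neither Gaussian nor independent of the estimate, although the rate formulas of Zhang, Matthaiou, Coldrey and Björnson treat it as both. We analyze their multiple-input multiple-output (MIMO) model without these approximations. In the large-system limit, for every antenna ratio, signal-to-noise ratio (SNR), impairment level and training ratio, we find the exact rates of the standard linear receivers. We also find the highest rate of any detector that uses the channel estimate, and the capacity with joint decoding of the streams. An explicit linear filter is optimal among all detectors. For finite antenna numbers, we prove a rate ceiling valid for every pilot matrix and SNR, which the earlier formulas can exceed. With very many receive antennas, the optimal training length grows as the square root of the coherence time.

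## I. Introduction

A MIMO receiver usually learns the channel from pilots. With ideal hardware and Rayleigh fading, the estimation error is Gaussian and independent of the estimate [2]. Real transmitters add a residual distortion, which measurements show to be close to Gaussian noise [3]. This distortion passes through the channel being estimated, so both properties of the error are lost.

With perfect channel knowledge, the effect of RTRI is well understood [4], [5]. For estimated channels, Zhang *et al.* [1] gave approximate rates of zero-forcing (ZF), maximum ratio combining (MRC) and minimum mean-squared error (MMSE) receivers [1, Thm. 1], together with deterministic equivalents [1, Thm. 2]. They take the estimate to be Gaussian and replace the conditional moments of the error by unconditional ones. The non-Gaussian nature of the problem is also noted in [6]. Pilot distortion is known to cause coherent interference, and closed-form lower bounds for MRC account for it [7, Sec. 6], [8]. To our knowledge, neither the exact ZF and MMSE limits nor the optimal rate has been determined. Our contributions are as follows.

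- We derive the exact large-system rates of the three receivers. The approximation in [1] has an error that does not vanish and can have either sign.
- We determine the optimal rate over all detectors based on the channel estimate, and the capacity over all input distributions. This is the main result (Theorem 2).
- We prove a ceiling for any finite number of antennas, and show that it is nearly attained with many receive antennas and small distortion (Theorem 1).
- We find the asymptotically best nonlinear refinement of the channel estimate.

Our filter is a singular value shrinkage, in the tradition of Ledoit and Péché [9] and of rotationally invariant estimators [10], [11]. The idea that estimating only the unitary factor of a channel halves the error comes from [12]; see also the achievable rates in [13]. The main new step is the converse. It shows that a little side information makes the true channel law close to a Gaussian law in relative entropy.

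Section II gives the model and Section III treats estimation. Sections IV and V treat finite and large systems, and Section VI concludes. The proofs are in the appendices.

*Notation:* We write $n=N_t$ and $m=N_r$ for the numbers of transmit and receive antennas, and $\langle\mathbf M\rangle=\operatorname{tr}(\mathbf M)/n$ for a square matrix of any size. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Relative entropy is $D(\cdot\|\cdot)$, differential entropy is $h$, and "whp" means with probability tending to one.

## II. Signal and System Models

### A. System Model With RTRI

Let $\rho>0$ be the SNR, $\sigma^2=1/\rho$, and let $\delta>0$ be the impairment level. A coherence block of length $T$ contains $T_p\ge n$ pilots. After division by $\sqrt\rho$, the training and data phases of [1] read

$$\mathbf Y_p=\mathbf G(\mathbf S_p+\boldsymbol\Delta_p)+\mathbf W_p,\qquad \mathbf y=\mathbf G(\mathbf s+\mathbf d)+\mathbf w .$$

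The channel $\mathbf G\in\mathbb C^{m\times n}$ has $\mathcal{CN}(0,1/n)$ entries. The distortions $\boldsymbol\Delta_p,\mathbf d$ have $\mathcal{CN}(0,\delta^2)$ entries, and the noises $\mathbf W_p,\mathbf w$ have $\mathcal{CN}(0,\sigma^2)$ entries. All these entries and the data $\mathbf s$ are independent. Unless stated otherwise, $\mathbf s\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ and $\mathbf S_p\mathbf S_p^H=T_p\mathbf I$. Given $\mathbf G$, the covariance of $\mathbf y$ is $\boldsymbol\Sigma=(1+\delta^2)\mathbf{GG}^H+\sigma^2\mathbf I$.

Put $\kappa=\delta^2n/T_p$ and $\omega=\sigma^2n/T_p$. The linear MMSE estimate of $\mathbf G$ is $\mathbf Z/(1+\kappa+\omega)$, where

$$\mathbf Z=\mathbf Y_p\mathbf S_p^H/T_p=\mathbf{GA}+\mathbf W,\qquad \mathbf A=\mathbf I+\mathbf E. \tag{1}$$

Here $\mathbf E$ and $\mathbf W$ have independent $\mathcal{CN}(0,\kappa/n)$ and $\mathcal{CN}(0,\omega/n)$ entries. The approximation in [1] amounts to replacing $(\kappa,\omega)$ by $(0,\kappa+\omega)$ in (1).

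For unitary $\mathbf O,\mathbf O'$ and isotropic $\mathbf s$, the joint law is invariant under

$$(\mathbf G,\mathbf Z,\mathbf s,\mathbf y)\mapsto(\mathbf{OGO}'^H,\mathbf{OZO}'^H,\mathbf O'\mathbf s,\mathbf{Oy}). \tag{2}$$

### B. Achievable Rates

As in [1], data vectors are processed separately and are not used to re-estimate the channel. We study

$$R(\mathbf B)=I(s_1;[\mathbf{By}]_1|\mathbf Z),\qquad R_{\rm opt}=I(s_1;\mathbf y|\mathbf Z),\qquad C=\frac1n\sup_{\mathbb E\|\mathbf s\|^2\le n}I(\mathbf s;\mathbf y|\mathbf Z).$$

These are the rate of a linear receiver $\mathbf B=\mathbf B(\mathbf Z)$, the best rate of any detector with separately decoded streams, and the capacity with side information $\mathbf Z$. They are in nats per stream. Multiplication by $n(1-T_p/T)/\ln2$ gives the net sum rate in bits.

The *large-system limit* is $n\to\infty$ with $m/n\to\beta\in(0,\infty)$ and $T_p/n\to\tau\in[1,\infty)$. In limiting formulas, $\kappa=\delta^2/\tau$ and $\omega=\sigma^2/\tau$.

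## III. Channel Estimation

We first describe the channel in the singular basis of its estimate. Write $\mathbf Z=\sum_{i=1}^m\sqrt{\lambda_i}\,\mathbf u_i\mathbf v_i^H$, with $\lambda_i=0$ and $\mathbf v_i=\mathbf 0$ for $i>n$. Define

$$P(x)=\frac{1+(\kappa-1)x}{(1+\kappa x)^2}-\omega x,\qquad \Phi(x)=\frac{P(x)\,(P(x)+\beta-1)}{x}.$$

For $t>0$, let $x=x(t)$ be the smallest positive solution of $\Phi(x)=t$, and set

$$g_0=\frac{P(x)+\beta-1}{t},\qquad g_1=\frac{x}{1+\kappa x},\qquad g_2=x(1+\omega g_0). \tag{3}$$

**Proposition 1.** *There are a compactly supported measure $\mu$ of mass $\beta$ on $[0,\infty)$ and real functions $a,b$, with $a(0)=0$ and $a^2\le b\le(1+\sqrt\beta)^2$, such that*

$$(g_0,g_1,g_2)(t)=\int\frac{(1,\ \sqrt\lambda\,a(\lambda),\ b(\lambda))}{\lambda+t}\,d\mu(\lambda).$$

*We have $\mu(\{0\})=(\beta-1)^+$. On $(0,\infty)$, with the $g_k$ continued analytically to $t=-\lambda-i0$,*

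$$\frac{d\mu}{d\lambda}=\frac{\operatorname{Im}g_0}{\pi},\qquad a=\frac{\operatorname{Im}g_1}{\sqrt\lambda\operatorname{Im}g_0},\qquad b=\frac{\operatorname{Im}g_2}{\operatorname{Im}g_0}. \tag{4}$$

*Call a bounded Borel function admissible if it is continuous at $\mu$-almost every point of $(0,\infty)$. Then $a$ and $b$ are admissible. For every admissible $f$, in the large-system limit,*

$$\frac1n\sum_{i=1}^mf(\lambda_i)\big(1,\ \mathbf u_i^H\mathbf G\mathbf v_i,\ \|\mathbf G^H\mathbf u_i\|^2\big)\xrightarrow{L^1}\int f\cdot(1,a,b)\,d\mu . \tag{5}$$

*Finally, $\int_{(0,\infty)}F(a,b)\,d\mu$ is continuous in $\omega>0$ for every continuous $F$.*

*Proof:* See Appendix B.

**Proposition 2.** *In the large-system limit,*

$$\frac1m\,\mathbb E\big\|\mathbf G-\mathbb E[\mathbf G|\mathbf Z]\big\|_F^2\to1-\frac1\beta\int a^2d\mu .$$

*The estimator $\sum_ia(\lambda_i)\mathbf u_i\mathbf v_i^H$ attains this limit.*

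*Proof:* Attainment follows from (5). The lower bound is proved in Appendix E.

## IV. Data Transmission

The following ceiling holds in every dimension, even for a receiver that keeps all of $\mathbf Y_p$.

**Theorem 1.**

*(a) For all $n,m,T_p,\rho,\delta$, Gaussian data, and every pilot matrix with $\operatorname{tr}(\mathbf S_p\mathbf S_p^H)=nT_p$,*

$$\frac1n\sum_kI(s_k;\mathbf y|\mathbf Y_p)\le\frac1nI(\mathbf s;\mathbf y|\mathbf Y_p)\le\ln\Big(1+\frac1{\delta^2}\Big)-\frac{n}{n+1}\ln\Big(1+\frac{n}{2T_p+n\delta^2}\Big). \tag{6}$$

*(b) Let the pilots be orthogonal, and let $m\to\infty$ with the other parameters fixed. Then $R_{\rm opt}$ and $I(s_1;\mathbf y|\mathbf Y_p)$ have a common limit $R_\infty$.*

*(c) In the setting of (b), if $\kappa\le1$, the receiver $\mathbf B=\frac n{2m}\big((3+\omega)\mathbf I-\frac nm\mathbf Z^H\mathbf Z\big)\mathbf Z^H$ satisfies*

$$\liminf_{m\to\infty}R(\mathbf B)\ge\ln\Big(1+\frac1{\delta^2}\Big)-\ln\Big(1+\frac{n(1+c\kappa)}{2T_p}\Big),$$

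*where $c$ is an absolute constant.*

*Proof:* See Appendix C.

Thus, as $\delta\to0$, the loss term in (6) is sharp up to the factor $n/(n+1)$.

The approximate rates of [1] tend to $\ln(1+\delta^{-2})$ as $m\to\infty$, so they exceed (6) for all large $m$. This already happens for $n=T_p=5$, $m=30$, $\rho=30$ dB and $\delta=0.1$. To see this, put

$$c_1=(1+\delta^2)(\kappa+\omega)+\sigma^2(1+\kappa+\omega).$$

In [1], the reciprocal of the ZF signal-to-interference-plus-noise ratio (SINR) has mean $\delta^2+nc_1/(m-n)$. By Jensen's inequality, the predicted rate exceeds $6.34$ bits per stream. By (6), no detector reaches $6.18$ bits.

Theorem 1 also changes the training rule. With $L=\ln(1+\delta^{-2})$, it places $L-R_\infty$ between two positive multiples of $1/T_p$. Hence the total loss

$$L-\Big(1-\frac{T_p}T\Big)R_\infty=\frac{LT_p}{T}+\Big(1-\frac{T_p}T\Big)(L-R_\infty)$$

is $O(T^{-1/2})$ exactly when $T_p$ is of order $\sqrt T$. For fixed $n$ and $\delta$, every optimal training length therefore has this order as $T\to\infty$. The approximation in [1] gives $T_p=n$ instead.

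## V. Extension to Large-Scale MIMO Systems

### A. Deterministic Equivalents and the Optimal Receiver

For a real function $\phi$ with $\phi(0)=0$, let $\mathbf B_\phi=\sum_i\phi(\lambda_i)\mathbf v_i\mathbf u_i^H$. Define

$$r=(1+\delta^2)b+\sigma^2,\qquad\theta=\frac{a^2}{r}\le\frac1{1+\delta^2}.$$

**Theorem 2.** *For all $\beta,\rho,\delta>0$ and $\tau\ge1$, the following hold in the large-system limit.*

*(a) For every admissible $\phi$ that is not $\mu$-almost everywhere zero,*

$$R(\mathbf B_\phi)\to\ln(1+\bar\gamma_\phi),\qquad\text{where}\quad\frac{\bar\gamma_\phi}{1+\bar\gamma_\phi}=\frac{(\int\phi\,a\,d\mu)^2}{\int\phi^2r\,d\mu}.$$

*(b) The optimal rate over all detectors, linear or not, satisfies*

$$R_{\rm opt}\to-\ln\Big(1-\int\theta\,d\mu\Big).$$

*The linear receiver with $\phi=a/r$ attains this limit.*

*(c) The capacity satisfies*

$$C\to-\int\ln(1-\theta)\,d\mu .$$

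*Gaussian inputs attain this limit.*

*Proof:* See Appendix D for (a) and achievability, and Appendix E for the converses.

When $T_p=n$, the matrix $\mathbf Z$ determines $\mathbf Y_p$, so (b) and (c) are optimal over every use of the training observation.

Up to a scaling of each stream, the ZF, MRC and MMSE receivers of [1] correspond to $\phi=\lambda^{-1/2}$, $\lambda^{1/2}$ and $\lambda^{1/2}/(\lambda+t_0)$, where $t_0=(1+\kappa+\omega)c_1/(1+\delta^2)$. Let

$$\Psi(x)=(P(x)+\beta-1)\big[(1+\delta^2)(P(x)+\omega x)+\sigma^2\big].$$

**Corollary 1.** *The rates of these receivers tend to $\ln(1+\bar\gamma)$, where*

$$\frac1{\bar\gamma_{\rm MRC}}=\delta^2+(1+\delta^2)\kappa+\frac{1+\delta^2+c_1}{\beta},$$

$$1+\frac1{\bar\gamma_{\rm MMSE}}=\frac{(1+\kappa x)^2}{x^2}\,\frac{\Psi'(x)}{\Phi'(x)}\quad\text{at }x=x(t_0), \tag{7}$$

$$1+\frac1{\bar\gamma_{\rm ZF}}=\frac{(1+\kappa x_0)^2}{x_0}\left[(1+\delta^2)\Big(1+\frac{\omega}{P'(x_0)}\Big)+\frac{(1+\delta^2)\omega x_0+\sigma^2}{\beta-1}\right].$$

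*For ZF we assume $\beta>1$, and $x_0$ is the unique positive zero of $P$.*

*Proof:* See Appendix D.

### B. Comparison With the Gaussian Approximation

For MRC, the term $(1+\delta^2)\kappa$ is absent from [1, Thm. 2]. It is the coherent interference familiar from [7]. For ZF with $\kappa<1$, letting $\rho\to\infty$ gives $x_0\to1/(1-\kappa)$ and

$$\frac1{\bar\gamma_{\rm ZF}}\to\delta^2+\frac{(1+\delta^2)\kappa}{1-\kappa},\qquad\text{whereas [1] gives}\quad\delta^2+\frac{(1+\delta^2)\kappa}{\beta-1}.$$

The two agree only at $\beta=2-\kappa$. For $\delta=0.1$ and $\tau=1$, the true SINR is $49.5$ for every $\beta>1$. The approximation gives $9.0$ at $\beta=1.1$ and tends to $100$ as $\beta\to\infty$.

## VI. Conclusions

Pilot distortion makes the estimation error multiplicative, and this changes the rates at leading order. We determined the exact large-system rates of the usual receivers, the optimal detector and the capacity given the estimate. We also proved a ceiling in every finite dimension.

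Two questions remain. When $T_p>n$ and $\beta<\infty$, the part of $\mathbf Y_p$ orthogonal to the pilots carries information about $\mathbf{GG}^H$. For detectors that use it, we have only the lower bound of Theorem 2(b) and the upper bound (6). Data-aided channel estimation lies outside the model, and our converses do not apply to it.

## Appendix A: Useful Results

**Lemma 1** (standard; see [14], [15]).

*(a) In the large-system limit, $\|\mathbf G\|,\|\mathbf E\|,\|\mathbf W\|$ have bounded moments of all orders and converge in probability to constants, with $\|\mathbf G\|\to1+\sqrt\beta$. If $\beta>1$, the least singular value of $\mathbf G$ tends to $\sqrt\beta-1$. For all $n$, $\mathbb E\|\mathbf E\|^k\le C_k\kappa^{k/2}$, with $C_k$ depending only on $k$.*

*(b) For independent $\xi_i\sim\mathcal{CN}(0,v)$ and smooth $F$ with polynomially bounded derivatives,*

$$\mathbb E[\bar\xi_iF]=v\,\mathbb E\,\partial_{\xi_i}F,\qquad\operatorname{Var}F\le v\sum_i\mathbb E\big(|\partial_{\xi_i}F|^2+|\partial_{\bar\xi_i}F|^2\big).$$

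*(c) For a uniform unit vector $\mathbf e\in\mathbb C^n$, $\mathbb E|\mathbf e^H\mathbf{Me}-\langle\mathbf M\rangle|^2\le\|\mathbf M\|^2/n$. Hence $\mathbb E|M_{11}-\langle\mathbf M\rangle|^2\le\mathbb E\|\mathbf M\|^2/n$ if the law of $\mathbf M$ is invariant under unitary conjugation.*

**Lemma 2.** *Let $q$ be a density $\mathcal{CN}(\mathbf m,\mathbf M)$ with $\mathbf M\preceq\alpha\operatorname{diag}(\mathbf M)$. For any density $p$, the coordinate marginals satisfy $\sum_kD(p_k\|q_k)\le\alpha D(p\|q)$.*

*Proof:* Under this covariance condition, the Brascamp–Lieb inequality in the form [16, Thm. 1(i)] states that $\mathbb E_q\prod_kf_k(s_k)\le\prod_k(\mathbb E_qf_k^\alpha)^{1/\alpha}$ for $f_k\ge0$. Take $f_k=(p_k/q_k)^{1/\alpha}$ and use $\mathbb E_p\ln F\le D(p\|q)+\ln\mathbb E_qF$ with $F=\prod_k f_k$. ∎

## Appendix B: Proof of Proposition 1

*Equations.* Fix $t>0$ and let $\mathbf Q=(\mathbf{ZZ}^H+t\mathbf I)^{-1}$. For now, let $g_0,g_1,g_2$ denote subsequential limits of the means of $\langle\mathbf Q\rangle$, $\langle\mathbf Z^H\mathbf{QG}\rangle$ and $\langle\mathbf G^H\mathbf{QG}\rangle$. They are real, because the model is invariant under complex conjugation. The limit of $1-\mathbb E\langle\mathbf Z^H\mathbf{QZ}\rangle$ is $p=tg_0+1-\beta\in[0,1]$.

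For each normalized trace below, the gradient in $\mathbf G$, $\mathbf E$ or $\mathbf W$ is $1/n$ times a matrix whose norm is polynomially bounded in $\|\mathbf G\|,\|\mathbf E\|,\|\mathbf W\|$. By Lemma 1, its variance is $O(n^{-2})$.

We integrate by parts in $\mathbf W$ and $\mathbf E$, using $\partial\mathbf Q/\partial Z_{ij}=-\mathbf Q\mathbf e_i\mathbf e_j^T\mathbf Z^H\mathbf Q$. This gives

$$\mathbb E\langle\mathbf W^H\mathbf{QG}\rangle\to-\omega g_0g_1,\qquad\mathbb E\langle\mathbf W^H\mathbf{QZ}\rangle\to\omega g_0p,$$

$$\mathbb E\langle\mathbf E^H\mathbf G^H\mathbf{QG}\rangle\to-\kappa g_2g_1,\qquad\mathbb E\langle\mathbf E^H\mathbf G^H\mathbf{QZ}\rangle\to\kappa g_2p .$$

Integration by parts in $\mathbf G$, together with $\mathbf{GA}=\mathbf Z-\mathbf W$, gives

$$\mathbb E\langle\mathbf G^H\mathbf{QG}\rangle=\mathbb E\big[\langle\mathbf Q\rangle\big(1-\langle\mathbf Z^H\mathbf Q(\mathbf Z-\mathbf W)\rangle\big)\big].$$

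Expanding $\mathbf Z^H$ by (1), we obtain

$$g_1=g_2-(\kappa g_2+\omega g_0)g_1,\qquad1-p=g_1+(\kappa g_2+\omega g_0)p,\qquad g_2=pg_0(1+\omega g_0).$$

Put $x=pg_0$. Then $1+\kappa g_2+\omega g_0=(1+\kappa x)(1+\omega g_0)$. The first two equations become $g_1=x/(1+\kappa x)$ and $1-g_1=(1+\kappa x)(p+\omega x)$, so $p=P(x)$. Also $tx=p(p+\beta-1)$, which excludes $x=0$. Thus $\Phi(x)=t$ and (3) holds.

*Convergence.* We have $0<x\le\beta/t$, and $1/\Phi(x)=x/\beta+O(x^2)$ is injective near zero. The limits are therefore unique for all large $t$.

The $\lambda_i$ lie whp in a fixed compact interval. On it, the functions $1/(\lambda+t)$ with large $t$ span a dense set of continuous functions. Consider the three measures that place masses $1/n$, $\sqrt{\lambda_i}\,\mathbf u_i^H\mathbf{Gv}_i/n$ and $\|\mathbf G^H\mathbf u_i\|^2/n$ at the points $\lambda_i$. It follows that they converge weakly, in probability, to deterministic real measures. Since $|\mathbf u_i^H\mathbf{Gv}_i|\le\|\mathbf G^H\mathbf u_i\|\le\|\mathbf G\|$, the limits have the form $\mu$, $\sqrt\lambda\,a\mu$ and $b\mu$, with $a^2\le b\le(1+\sqrt\beta)^2$.

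Their transforms satisfy the equations above for all $t>0$, and by analytic continuation on $\mathbb C\setminus(-\infty,0]$. On $(0,\infty)$, the function $x(t)$ is positive, continuous and injective, and it vanishes at infinity. It is therefore decreasing, and $\Phi>t$ on $(0,x(t))$. So $x(t)$ is the smallest positive root.

*Densities.* The rational function $\Phi$ has degree six, with poles at $0$, $-1/\kappa$ and $\infty$. For bounded $t$, the root $x(t)$ stays away from these poles. Hence $g_0$ is bounded near every $t=-\lambda<0$, and $\mu$ has a density on $(0,\infty)$.

As $t\downarrow0$, we have $tg_0\to\mu(\{0\})$ and $(tg_0+1-\beta)\,tg_0=tx\to0$. Both factors are nonnegative, so $\mu(\{0\})=(\beta-1)^+$.

Unless $-\lambda$ is one of the finitely many critical values of $\Phi$, the root $x(t)$ continues analytically across $-\lambda$ from below. Stieltjes inversion now gives (4) and the admissibility of $a$ and $b$.

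Almost surely, exactly $(m-n)^+$ of the $\lambda_i$ vanish, so no additional mass accumulates at zero. Approximating an admissible $f$ from above and below by continuous functions on $(0,\infty)$ gives (5) in probability. Lemma 1(a) gives convergence in $L^1$.

*Continuity in $\omega$.* Let $\omega'\to\omega$. The functions $x_{\omega'}=(tg_0+1-\beta)g_0$ are locally uniformly bounded off $(-\infty,0]$. They converge to $x_\omega$ for large $t$ by the implicit function theorem, and hence everywhere off $(-\infty,0]$ by Vitali's theorem.

Fix a noncritical value $-\lambda<0$. For $(t,\omega')$ near $(-\lambda,\omega)$, the six roots of $\Phi(x)=t$ are analytic and separated. On a lower half-disc, $x_{\omega'}$ is one of these branches. For $\omega'$ close to $\omega$, it is the same branch as $x_\omega$. So the boundary values in (4) converge.

The densities all have mass $\min(1,\beta)$, so they converge in $L^1$ by Scheffé's lemma. Bounded convergence completes the proof. ∎

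## Appendix C: Proof of Theorem 1

### A. A Bayesian Bound on the Unitary Group

We use a van Trees argument. Let $\mathbf U$ be Haar unitary, and observe $\mathbf{UX}+\mathbf N$, where $\mathbf X$ is fixed and $\mathbf N$ has independent $\mathcal{CN}(0,1)$ entries. For a unit vector $\mathbf e$, let $\hat{\mathbf u}$ be the posterior mean of $\mathbf{Ue}$. We claim that

$$\mathbb E\|\mathbf{Ue}-\hat{\mathbf u}\|^2\ge\frac{n^2}{n^2+\|\mathbf X\|_F^2+n\|\mathbf X^H\mathbf e\|^2}. \tag{8}$$

Put $\mathbf c=\mathbf U^H\hat{\mathbf u}$ and $\chi=\mathbb E\|\mathbf c\|^2=\mathbb E\,\mathbf c^H\mathbf e$. The left side of (8) is $1-\chi$.

For skew-Hermitian $\boldsymbol\Omega$, the derivative of the log-likelihood along $\mathbf Ue^{\epsilon\boldsymbol\Omega}$ is $\operatorname{tr}(\boldsymbol{\Omega\Xi})$, where $\boldsymbol\Xi=\mathbf{XN}^H\mathbf U-\mathbf U^H\mathbf{NX}^H$. Invariance of Haar measure, applied to $\hat{\mathbf u}^H\mathbf{Ue}_j$ times the likelihood, gives

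$$\mathbb E[\mathbf c^H\boldsymbol\Omega\mathbf e_j]+\mathbb E[\mathbf c^H\mathbf e_j\operatorname{tr}(\boldsymbol{\Omega\Xi})]=0 .$$

By complex linearity this holds for every matrix $\boldsymbol\Omega$. Take $\boldsymbol\Omega=\mathbf e\mathbf e_j^T$ and sum over $j$. Since $\mathbb E\,\boldsymbol\Xi=\mathbf 0$, we get

$$n\chi=-\mathbb E[(\mathbf c-\chi\mathbf e)^H\boldsymbol\Xi\mathbf e].$$

Now $\mathbb E\|\mathbf c-\chi\mathbf e\|^2=\chi(1-\chi)$ and $\mathbb E\|\boldsymbol\Xi\mathbf e\|^2=\|\mathbf X\|_F^2+n\|\mathbf X^H\mathbf e\|^2$. The Cauchy–Schwarz inequality gives (8).

### B. The Ceiling

The first inequality in (6) holds because the $s_k$ are independent.

For an independent Haar $\mathbf U$, the matrix $\mathbf{GU}$ has the law of $\mathbf G$. So $(\mathbf Y_p,\mathbf y)$ is a degraded version of the pair $\mathbf Y'=\mathbf U(\mathbf S_p+\boldsymbol\Delta_p)$, $\mathbf y'=\mathbf U(\mathbf s+\mathbf d)$. The rotated distortions are Gaussian and independent of $\mathbf U$. Therefore

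$$I(\mathbf s;\mathbf y|\mathbf Y_p)\le h(\mathbf y'|\mathbf Y')-h(\mathbf y'|\mathbf s,\mathbf Y')\le n\ln(1+\delta^{-2})-I(\mathbf{Us};\mathbf y'|\mathbf s,\mathbf Y').$$

By the I-MMSE identity [17], the last term is the integral over $0\le t\le\delta^{-2}$ of the minimum mean-squared error of $\mathbf{Us}$, given $\mathbf s$, $\mathbf Y'$ and an observation of $\sqrt t\,\mathbf{Us}$ in unit Gaussian noise.

Apply (8) with $\mathbf X=[\mathbf S_p/\delta,\ \sqrt t\,\mathbf s]$ and $\mathbf e=\mathbf s/\|\mathbf s\|$. Average over $\mathbf e$ by Jensen's inequality, using $\mathbb E\|\mathbf S_p^H\mathbf e\|^2=T_p$. The last term is then at least

$$\mathbb E\int_0^{\delta^{-2}}\frac{n^2\|\mathbf s\|^2\,dt}{n^2+2nT_p/\delta^2+t(n+1)\|\mathbf s\|^2}=\frac{n^2}{n+1}\,\mathbb E\ln\Big(1+\frac{(n+1)\|\mathbf s\|^2}{n(2T_p+n\delta^2)}\Big).$$

The logarithm is convex in $\ln\|\mathbf s\|^2$, whose mean is the digamma value $\psi(n)>\ln(n-\frac12)$. Since $(n+1)(n-\frac12)\ge n^2$, part (a) follows.

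### C. Many Receive Antennas

As $m\to\infty$, in every $L^k$,

$$\tfrac nm\mathbf Z^H\mathbf Z-\omega\mathbf I\to\mathbf A^H\mathbf A,\qquad\tfrac nm\mathbf Z^H\mathbf y\to\mathbf A^H(\mathbf s+\mathbf d). \tag{9}$$

With orthogonal pilots, $\mathbf Y'$ consists of $\mathbf{UA}$ and independent noise. The two limits in (9) determine the pair $(\mathbf{UA},\mathbf y')$ up to an independent Haar rotation. Hence

$$R_{\rm opt}\le I(s_1;\mathbf y|\mathbf Y_p)\le I\big(s_1;\mathbf A^H\mathbf A,\mathbf A^H(\mathbf s+\mathbf d)\big).$$

By (9) and lower semicontinuity of mutual information, $\liminf R_{\rm opt}$ is at least the right side. This proves (b).

For (c), (9) gives $\mathbf{By}\to\mathbf F(\mathbf s+\mathbf d)$ in $L^2$, where

$$\mathbf F=\tfrac12(3\mathbf I-\mathbf A^H\mathbf A)\mathbf A^H=\mathbf I+\tfrac12(\mathbf E^H-\mathbf E)+(\text{terms of degree 2 and 3 in }\mathbf E,\mathbf E^H).$$

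Odd moments vanish, so Lemma 1(a) gives $\epsilon:=\mathbb E\|\mathbf F-\mathbf I\|_F^2/n\le\frac\kappa2(1+c\kappa)$. The estimate $\mathbf F(\mathbf s+\mathbf d)/(1+\delta^2)$ of $\mathbf s$ has mean-squared error $(\delta^2+\epsilon)/(1+\delta^2)$ in each stream. Part (c) now follows from the maximum-entropy bound

$$R(\mathbf B)\ge-\ln\mathbb E\big|s_1-\alpha[\mathbf{By}]_1\big|^2,\qquad\alpha\in\mathbb R. \tag{10}$$

∎

## Appendix D: Rates of Linear Receivers

### A. Theorem 2(a) and Achievability

Let $\mathbf B=\mathbf B_\phi$. By (2), the laws of $\mathbf{BG}$ and $\mathbf{B\Sigma B}^H$ are invariant under unitary conjugation. Lemma 1(c) and (5) give, in $L^1$,

$$[\mathbf{BG}]_{11}\to\int\phi\,a\,d\mu,\qquad[\mathbf{B\Sigma B}^H]_{11}\to\int\phi^2r\,d\mu. \tag{11}$$

Optimizing $\alpha$ in (10) gives the lower bound in (a). Revealing $\mathbf G$ to the decoder gives

$$R(\mathbf B)\le-\mathbb E\ln\Big(1-\frac{|[\mathbf{BG}]_{11}|^2}{[\mathbf{B\Sigma B}^H]_{11}}\Big).$$

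The ratio is at most $1/(1+\delta^2)$, so bounded convergence gives the matching upper bound. The choice $\phi=a/r$ attains the value in (b).

For (c), keep $\phi=a/r$ and put $\mathbf M=\mathbf I-\sum_i\theta(\lambda_i)\mathbf v_i\mathbf v_i^H$. Bound $h(\mathbf s|\mathbf y,\mathbf Z)$ by the cross-entropy with $\mathcal{CN}(\mathbf{By},\mathbf M)$. This gives

$$\tfrac1nI(\mathbf s;\mathbf y|\mathbf Z)\ge1-\mathbb E\langle\ln\mathbf M\rangle-\tfrac1n\mathbb E(\mathbf s-\mathbf{By})^H\mathbf M^{-1}(\mathbf s-\mathbf{By}).$$

Since $1-2\phi a+\phi^2r=1-\theta$, the last term tends to $1$ by (5). So the right side tends to $-\int\ln(1-\theta)\,d\mu$.

### B. Corollary 1

Given any value of $\mathbf Z$, the rate is at most $\ln(1+\delta^{-2})$. We may therefore truncate $\phi$ outside a set that contains the spectrum whp. For ZF, note that given $\mathbf E$, the matrix $\mathbf Z$ has the law of $\mathbf G(\mathbf A^H\mathbf A+\omega\mathbf I)^{1/2}$. When $\beta>1$, its singular values are thus bounded away from zero whp.

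For MRC, use $\mathbb E\langle\mathbf Z^H\mathbf G\rangle\to\beta$, $\mathbb E[\mathbf{ZZ}^H|\mathbf G]=(1+\kappa)\mathbf{GG}^H+\omega\mathbf I$ and $\mathbb E\langle(\mathbf{GG}^H)^2\rangle\to\beta(1+\beta)$. These give

$$\mathbb E\langle\mathbf Z^H\boldsymbol\Sigma\mathbf Z\rangle\to\beta^2(1+\delta^2)(1+\kappa)+\beta(1+\delta^2+c_1),$$

and the stated formula follows.

For $\phi=\sqrt\lambda/(\lambda+t)$, we have $\int\phi\,a\,d\mu=g_1$. By (3),

$$\int\phi^2r\,d\mu=\frac d{dt}\Big[t\big((1+\delta^2)g_2+\sigma^2g_0\big)\Big]=\frac d{dt}\Psi(x(t))=\frac{\Psi'(x)}{\Phi'(x)}.$$

This proves (7), with any $t>0$ in place of $t_0$.

For ZF, let $t\downarrow0$. Then $P(x(t))=tg_0+1-\beta\to0$. By Descartes' rule of signs, $P$ has exactly one positive zero $x_0$, and it is simple. Evaluating (7) at $x_0$ gives the ZF formula. ∎

## Appendix E: Converse Bounds

Here we treat $(\kappa,\omega)$ as unrelated to the data-phase parameters $(\delta,\sigma)$; Appendix B used no relation between them. Until Part C, $\mathbf s$ is any isotropic input with $\|\mathbf s\|^2/n\to1$ in $L^1$.

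### A. Side Information That Makes the Channel Nearly Gaussian

Fix $\zeta\in(0,\omega)$ and a small $\eta>0$. Split the noise in (1) to write $\mathbf Z=\mathbf Z'+\mathbf W'$, where $\mathbf W'$ has $\mathcal{CN}(0,\zeta/n)$ entries and is independent of $(\mathbf G,\mathbf Z')$. In Parts A and B, the symbols $\lambda_i,\mathbf u_i,\mathbf v_i,\mu,a,r,\theta$ refer to $\mathbf Z'$, that is, to the parameter $\omega-\zeta$.

Let $I_0=\{0\}$ and $I_j=((j-1)^2\eta^2,j^2\eta^2]$ for $j\ge1$. Put

$$\boldsymbol\Pi_j=\sum_{\lambda_i\in I_j}\mathbf u_i\mathbf u_i^H,\qquad\mathbf F_j=\sum_{\lambda_i\in I_j}\mathbf u_i\mathbf v_i^H,\qquad\mathbf L=\sum_jj\eta\,\mathbf F_j .$$

The side information $\mathbf L$ is $\mathbf Z'$ with its singular values rounded up. It determines all $\boldsymbol\Pi_j$ and $\mathbf F_j$, and $\|\mathbf Z'-\mathbf L\|_F^2\le n\eta^2$.

Let $\mu_j=\mu(I_j)$, and let $a_j,r_j$ be the $\mu$-averages of $a,r$ over $I_j$. If $\mu_j=0$, set $a_j=0$ and $r_j=\sigma^2$. Put $\nu_j=r_j-a_j^2\ge\sigma^2$ and $\theta_j=a_j^2/r_j\le1/(1+\delta^2)$. By (5),

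$$\big(\langle\boldsymbol\Pi_j\rangle,\ \langle\mathbf F_j^H\mathbf G\rangle,\ \langle\boldsymbol\Pi_j\boldsymbol\Sigma\rangle\big)\xrightarrow{L^1}\mu_j\,(1,a_j,r_j). \tag{12}$$

The blocks with $\mu_j=0$ have total rank $o(n)$ in probability.

Let $q(\mathbf y|\mathbf s,\mathbf L)$ be the density $\mathcal{CN}(\bar{\mathbf G}\mathbf s,\sum_j\nu_j\boldsymbol\Pi_j)$, where $\bar{\mathbf G}=\sum_ja_j\mathbf F_j$. True densities are denoted by $p$.

**Lemma 3.** *Let $D_n=\mathbb E\ln\dfrac{p(\mathbf y|\mathbf s,\mathbf Z,\mathbf L)}{q(\mathbf y|\mathbf s,\mathbf L)}$. Then $\limsup_n D_n/n\le c\,\eta^{1/4}+\eta^{1/2}/\zeta$, with $c$ independent of $\eta$.*

*Proof:* By (12), $-\frac1n\mathbb E\ln q\to h_\eta:=\sum_j\mu_j\ln(\pi e\nu_j)$. It remains to bound $h(\mathbf y|\mathbf s,\mathbf Z,\mathbf L)$ from below.

*Step 1: Removing $\mathbf Z$.* Take $K=\lceil\eta^{3/2}n\rceil$ uses $(\mathbf s_l,\mathbf y_l)$ of the same channel $\mathbf G$, with independent inputs, distortions and noises. Collect them in matrices $\mathbf S,\mathbf Y$. Data processing and the Gaussian channel bound give

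$$I(\mathbf Y;\mathbf Z|\mathbf S,\mathbf L)\le I(\mathbf Z';\mathbf Z|\mathbf L)\le\frac n\zeta\,\mathbb E\|\mathbf Z'-\mathbf L\|_F^2\le\frac{n^2\eta^2}{\zeta}.$$

Let $\mathcal F=(\mathbf L,\mathbf S,\mathbf y_1,\dots,\mathbf y_{K-1})$. By the chain rule and exchangeability, $h(\mathbf Y|\mathbf S,\mathbf L)\ge Kh(\mathbf y_K|\mathcal F)$. Hence

$$h(\mathbf y|\mathbf s,\mathbf Z,\mathbf L)\ge\frac1Kh(\mathbf Y|\mathbf S,\mathbf Z,\mathbf L)\ge h(\mathbf y_K|\mathcal F)-\frac{n\eta^{1/2}}\zeta. \tag{13}$$

*Step 2: Symmetry.* Call $j$ *heavy* if $\mu_j\ge\eta^{5/4}$. Only $O(1/\eta)$ blocks have positive mass, so the other blocks have total mass $O(\eta^{1/4})$.

For heavy $j$, let $\mathcal E_j$ be the subspace of the range of $\boldsymbol\Pi_j$ orthogonal to all $\mathbf y_l$ with $l<K$ and all $\mathbf F_j\mathbf s_l$ with $l\le K$. Whp its dimension is $k_j=n\mu_j(1+O(\eta^{1/4}))$, and $k_*:=m-\sum_jk_j=O(\eta^{1/4})n$.

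Let $\mathbf O$ be a unitary that preserves each $\mathcal E_j$ and is the identity on their common orthogonal complement. Then $\mathbf O'=\mathbf I+\sum_j\mathbf F_j^H(\mathbf O-\mathbf I)\mathbf F_j$ is unitary, and

$$\mathbf{OLO}'^H=\mathbf L,\qquad\mathbf O'\mathbf S=\mathbf S,\qquad\mathbf{Oy}_l=\mathbf y_l\quad(l<K).$$

The joint law of $(\mathcal F,\mathbf y_K)$ is invariant under the action (2). By averaging over this compact group, we may choose the conditional law of $\mathbf y_K$ given $\mathcal F$ to be equivariant. It is then invariant under every such $\mathbf O$.

Because of the thermal noise, this conditional law is a mixture of laws $\mathcal{CN}(\mathbf m,\sigma^2\mathbf I)$. Under each of them, the projections $\mathbf y^{(j)}$ of $\mathbf y_K$ onto the $\mathcal E_j$ and the remaining component are independent. Moreover, $\|\mathbf y^{(j)}\|^2$ has density at most $\sigma^{-2}$: this holds for one complex coordinate and is preserved by convolution. Averaging each Gaussian over $\mathbf O$ and using polar coordinates gives, when all $k_j\ge1$,

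$$p(\mathbf y_K|\mathcal F)\le(\pi\sigma^2)^{-k_*}\prod_{j\text{ heavy}}\frac{\Gamma(k_j)}{\sigma^2\,\pi^{k_j}\,\|\mathbf y^{(j)}\|^{2(k_j-1)}}. \tag{14}$$

*Step 3: The radii.* For heavy $j\ge1$, let $\boldsymbol\Pi_j^\circ$ project onto the part of the range of $\boldsymbol\Pi_j$ orthogonal to $\mathbf y_l$ and $\mathbf F_j\mathbf s_l$ for all $l<K$. It is independent of the input, distortion and noise of use $K$.

By Lemma 1(b) and (c), the Gram matrix of $\boldsymbol\Pi_j^\circ\mathbf F_j\mathbf s_K$ and $\boldsymbol\Pi_j^\circ\mathbf y_K$, divided by $n$, has entries $\langle\boldsymbol\Pi_j^\circ\rangle$, $\langle\mathbf F_j^H\boldsymbol\Pi_j^\circ\mathbf G\rangle$ and $\langle\boldsymbol\Pi_j^\circ\boldsymbol\Sigma\rangle$, up to $o(1)$ in probability. Replacing $\boldsymbol\Pi_j^\circ$ by $\boldsymbol\Pi_j$ changes these entries by $O(K/n)=\mu_jO(\eta^{1/4})$ whp.

The Schur complement of this normalized Gram matrix is $\|\mathbf y^{(j)}\|^2/n$. So (12) gives, whp,

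$$\|\mathbf y^{(j)}\|^2/k_j=\nu_j+O(\eta^{1/4}).$$

If $j=0$ is heavy, then $\mathbf F_0=\mathbf 0$, and the last Gram entry alone gives the same conclusion.

Stirling's formula in (14) now gives $-\frac1n\ln p(\mathbf y_K|\mathcal F)\ge h_\eta-c\,\eta^{1/4}$ whp. On the exceptional event we use $p\le(\pi\sigma^2)^{-m}$. Thus $\liminf\frac1nh(\mathbf y_K|\mathcal F)\ge h_\eta-c\,\eta^{1/4}$, and (13) completes the proof. ∎

### B. Consequences

In each bound below we let $n\to\infty$, then $\eta\to0$, then $\zeta\to0$. Lemma 3 removes the term $D_n/n$. The continuity in Proposition 1 then restores the parameter $\omega$, since every integrand vanishes at $\lambda=0$.

*Joint decoding.* Let $q(\mathbf y|\mathbf L)$ be the density $\mathcal{CN}(\mathbf 0,\sum_jr_j\boldsymbol\Pi_j)$. The input is independent of $(\mathbf Z,\mathbf L)$, so by (12),

$$\frac1nI(\mathbf s;\mathbf y|\mathbf Z)\le\frac1n\,\mathbb E\ln\frac{p(\mathbf y|\mathbf s,\mathbf Z,\mathbf L)}{q(\mathbf y|\mathbf L)}=\frac{D_n}n-\sum_j\mu_j\ln(1-\theta_j)+o(1).$$

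The function $-\ln(1-a^2/r)$ is convex in $(a,r)$. Jensen's inequality and the three limits give, for the original parameter $\omega$,

$$\limsup_n\frac1nI(\mathbf s;\mathbf y|\mathbf Z)\le-\int\ln(1-\theta)\,d\mu. \tag{15}$$

*Separate decoding.* Let $\mathbf s$ be Gaussian. Under $q$, its posterior is $\mathcal{CN}(\bar{\mathbf B}\mathbf y,\mathbf M)$, where

$$\bar{\mathbf B}=\sum_j\frac{a_j}{r_j}\mathbf F_j^H,\qquad\mathbf M=\mathbf I-\sum_j\theta_j\mathbf F_j^H\mathbf F_j .$$

By the chain rule, the mean divergence of the true posterior $p(\mathbf s|\mathbf y,\mathbf Z,\mathbf L)$ from this law is at most $D_n$. Since $\frac{\delta^2}{1+\delta^2}\mathbf I\preceq\mathbf M\preceq\mathbf I$, Lemma 2 applies with $\alpha=1+\delta^{-2}$. By symmetry among the streams,

$$R_{\rm opt}\le I(s_1;\mathbf y,\mathbf Z,\mathbf L)\le(1+\delta^{-2})\frac{D_n}n+\mathbb E\left[1-\ln M_{11}-\frac{|s_1-[\bar{\mathbf B}\mathbf y]_1|^2}{M_{11}}\right].$$

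Let $\Theta=\sum_j\mu_j\theta_j$. Lemma 1(c) and (12) give $M_{11}\to1-\Theta$. By (11), applied to a step function, the mean of $|s_1-[\bar{\mathbf B}\mathbf y]_1|^2$ given $(\mathbf G,\mathbf Z')$ also tends to $1-\Theta$ in $L^1$. The expectation above therefore tends to $-\ln(1-\Theta)$. Jensen's inequality gives $\Theta\le\int\theta\,d\mu$, which proves Theorem 2(b).

*Channel estimation.* Let $\mathbf s$ be Gaussian. The divergence of any law from $\mathcal{CN}(\mathbf m,\mathbf N)$ is at least the squared distance between the means divided by $\|\mathbf N\|$. Hence $\mathbb E\|\mathbb E[\mathbf G|\mathbf Z,\mathbf L]-\bar{\mathbf G}\|_F^2\le cD_n$. By orthogonality and (12),

$$\frac1n\mathbb E\|\mathbf G-\mathbb E[\mathbf G|\mathbf Z]\|_F^2\ge\frac1n\mathbb E\|\mathbf G-\bar{\mathbf G}\|_F^2-\frac{cD_n}n=\beta-\sum_j\mu_ja_j^2-\frac{cD_n}n+o(1).$$

Since $\sum_j\mu_ja_j^2\le\int a^2d\mu$, Proposition 2 follows.

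### C. Arbitrary Inputs

Mutual information is concave in the input law and unchanged by a rotation of the input. We may therefore take $\mathbf s$ isotropic. The integer $J=\lceil\|\mathbf s\|^2\rceil$ has mean at most $n+1$, so its entropy is $O(\ln n)$.

Let $i_n(l)$ be the supremum of $\frac1nI(\mathbf s;\mathbf y|\mathbf Z)$ over isotropic inputs with $\lceil\|\mathbf s\|^2\rceil=l$. Then

$$\tfrac1nI(\mathbf s;\mathbf y|\mathbf Z)\le\mathbb E\,i_n(J)+O\big(\tfrac{\ln n}n\big).$$

Suppose $l/n\to\alpha\in(0,\infty)$. Dividing $\mathbf s$ and $\mathbf y$ by $\sqrt\alpha$ replaces $(\delta^2,\sigma^2)$ by $(\delta^2/\alpha,\sigma^2/\alpha)$ in the data phase. So (15) gives

$$\limsup_n i_n(l)\le\bar C(\alpha):=\int\ln\Big(1+\frac{\alpha a^2}{\alpha(b-a^2)+\delta^2b+\sigma^2}\Big)d\mu .$$

Data processing through $\mathbf s+\mathbf d$ also gives $i_n(l)\le\ln(1+l/(n\delta^2))$. Considering subsequences along which $l/n$ converges in $[0,\infty]$, we conclude that, uniformly in $l$,

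$$i_n(l)\le\bar C(l/n)+o(1)\,(1+l/n).$$

The function $\bar C$ is continuous, nondecreasing and concave. By Jensen's inequality, $\limsup C\le\bar C(1)=-\int\ln(1-\theta)\,d\mu$. This proves Theorem 2(c). ∎
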